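# Weighted likelihood under complex sampling designs with arbitrarily small inclusion probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breslow and Wellner proved an asymptotic expansion for weighted likelihood estimators in semiparametric models under Bernoulli and finitely stratified sampling. They conjectured that it holds for other complex designs. We prove it for a class containing all negatively associated designs, allowing the sampling fraction to vanish and the normalized weights to be unbounded. The main tool is a comparison with independent sampling whose constant does not depend on the inclusion probabilities. We obtain Gaussian limits for strongly Rayleigh designs, shrinking data-dependent strata and local pivotal sampling. We also show that the unrestricted conjecture is false, even for designs that agree with Bernoulli sampling up to any prescribed order $o(N)$.

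## 1. Introduction

Let $W_1,\dots,W_N$ be i.i.d. with law $P$. A *design* is a conditional law, given these data, for sampling indicators $\xi\in\{0,1\}^N$. Its inclusion probabilities are $\pi_i=E(\xi_i\mid W_1,\dots,W_N)>0$. Put
$$\mathbb P_N^\pi f=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}f(W_i).$$
The weighted likelihood estimator solves the likelihood equations with $\mathbb P_N^\pi$ in place of the empirical measure $\mathbb P_N$. The principal result of Breslow and Wellner [BW] is
$$\sqrt N(\hat\theta-\theta_0)=\sqrt N\,\mathbb P_N^\pi\tilde\ell_0+o_P(1),\tag{1}$$
where $\tilde\ell_0$ is the complete-data efficient influence function. They prove it for Bernoulli sampling and for simple random sampling within a fixed number of strata, with $\pi_i\ge\sigma>0$. They conjecture that it extends to other complex designs.

### Previous results

- Saegusa and Wellner [SW] treat calibration and slowly converging nuisance parameters under the same designs.
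- Functional limit theorems are known for Poisson and conditional Poisson sampling [BCC, Pa]. Boistard, Lopuhaä and Ruiz-Gazen [BLR] allow general designs, under conditions on inclusion probabilities up to order four, but treat only distribution functions.
- Bai et al. [BLST] prove efficiency of finite-dimensional moment estimators under fine stratification. Chauvet [Ch] proves central limit theorems for pivotal sampling.
- Han and Wellner [HW] stated Donsker and $Z$-theorems for essentially arbitrary designs with $\pi_i\ge\sigma$. Popov [Po] recently disproved their maximal inequality and Donsker theorem. He restored both when the weight vector $(\xi_i/\pi_i)$ is conditionally sub-Gaussian with a fixed constant.

Popov's is the strongest general result I know. It covers negatively associated designs with $\pi_i\ge\sigma$. Its hypothesis forces such a lower bound, because $\operatorname{Var}(\xi_i/\pi_i)=1/\pi_i-1$. It therefore excludes samples that form a vanishing fraction of the population. It also excludes sampling proportional to a size variable that can be near zero. Finite-dimensional convergence is assumed there.

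### What is new

1. We compare dependent with independent sampling, uniformly over all inclusion probabilities (Theorem 1).
2. We deduce a maximal inequality and the expansion (1) without the assumption $\pi_i\ge\sigma$ and without entropy conditions (Theorems 2 and 3).
3. We prove convergence to a Gaussian limit for two large families of designs (Theorem 4 and Proposition 5).
4. We find the order up to which inclusion probabilities must agree with Bernoulli sampling to guarantee (1). It is linear in $N$ (Theorem 6).

Throughout, $L$ is a universal constant that may change from line to line. As in [HW, Po], suprema over function classes are assumed to reduce to countable subclasses, so that they are measurable.

## 2. Results

### 2.1 Comparison with independent sampling

In this subsection the data are fixed. Let $\delta_i\sim\text{Bernoulli}(\pi_i)$ and random signs $\varepsilon_i$ all be independent. Write $\varepsilon\delta=(\varepsilon_i\delta_i)_i$.

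For $K\ge1$, call $\xi$ **$K$-regular** if
$$\log E e^{\langle t,\xi-\pi\rangle}\le K\sum_i\pi_it_i^2\quad\text{whenever }\|t\|_\infty\le 1/K,\tag{R1}$$
$$E\prod_{i\in I}\xi_i\le K^{|I|}\prod_{i\in I}\pi_i\quad\text{for every set }I.\tag{R2}$$
Call $\xi$ **negatively correlated** if, for every $I$,
$$E\prod_{i\in I}\xi_i\le\prod_{i\in I}\pi_i,\qquad E\prod_{i\in I}(1-\xi_i)\le\prod_{i\in I}(1-\pi_i).$$
For $c\ge1$, call $\xi$ **$c$-dominated** if $E\varphi(\xi-\pi)\le E\varphi(c\,\varepsilon\delta)$ for every convex $\varphi:\mathbb R^N\to\mathbb R$.

**Theorem 1.**

(a) Every $K$-regular design is $LK$-dominated.

(b) Every negatively correlated design is $2$-regular, and satisfies $E\varphi(\xi-\pi)\le E\varphi(L(\delta-\pi))$ for every even convex $\varphi$. In particular, for vectors $x_i$ in any normed space and all $r\ge1$,
$$E\Big\|\sum_i\Big(\frac{\xi_i}{\pi_i}-1\Big)x_i\Big\|^r\le L^r\,E\Big\|\sum_i\Big(\frac{\delta_i}{\pi_i}-1\Big)x_i\Big\|^r .$$

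Negative association implies negative correlation. A design is *strongly Rayleigh* if $E\prod_i z_i^{\xi_i}\ne0$ whenever all $\operatorname{Im}z_i>0$, and such designs are negatively associated [BBL]. They include stratified simple random, conditional Poisson, Sampford, ordered pivotal and determinantal sampling [BBL, BJ].

Bounded clusters are also covered. Suppose the units split into groups $A_1,\dots,A_b$, and the design is $c$-dominated on each. Write $x_A$ for $x$ with the coordinates outside $A$ set to zero. Then $\varphi(x)\le b^{-1}\sum_l\varphi(bx_{A_l})$, so Jensen's inequality shows that the whole design is $bc$-dominated. This applies when a regular design selects clusters of size at most $b$.

### 2.2 The main theorem

We make one assumption on the sequence of designs.

**(D)** There are a constant $c$, integers $n=n_N\le N$ with $n\to\infty$, and a measurable function $0<q\le1$ such that, given the data, the design is $c$-dominated and
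$$\pi_i\ge\frac nN\,q(W_i)\quad\text{for all }i.$$

The nominal sample size $n$ may grow arbitrarily slowly, and $\inf q$ may be zero. The setting of [BW] corresponds to $q\equiv1$ and $n=\lfloor\sigma N\rfloor$. For the limit theorems it suffices that (D) hold with probability tending to one, since one can sample every unit on the exceptional event.

Let $\beta\mid W\sim\text{Bernoulli}(q(W))$ and define
$$f^q(W,\beta)=\frac{\beta f(W)}{q(W)},\qquad \|f\|_\star^2=P(f^2/q),\qquad \mathbb G_N^\pi=\sqrt n\,(\mathbb P_N^\pi-P).$$
Call $\mathcal F$ *$q$-Donsker* if $\{f^q:f\in\mathcal F\}$ is Donsker. This is exactly the condition for weak convergence under Bernoulli sampling with probabilities $q(W_i)$. For $q\equiv1$ it is the ordinary $P$-Donsker property.

**Theorem 2.** Under (D), every class $\mathcal F$ of integrable functions satisfies
$$E\sup_{f\in\mathcal F}|\mathbb G_N^\pi f|\le(2c+4)\,E\sup_{f\in\mathcal F}\Big|\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_if^q(W_i,\beta_i)\Big|.\tag{2}$$
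If $\mathcal F$ is $q$-Donsker, then
$$\lim_{r\downarrow0}\limsup_{N}E\sup_{f,g\in\mathcal F,\ \|f-g\|_\star<r}|\mathbb G_N^\pi(f-g)|=0.\tag{3}$$
If also $\sup_{\mathcal F}|Pf|<\infty$, then $\mathbb G_N^\pi$ is asymptotically tight in $\ell^\infty(\mathcal F)$.

Now let $P_\vartheta$, with $\vartheta=(\theta,\eta)$, be a model for a component $X$ of $W$. Here $\theta$ is Euclidean, $\eta$ lies in a normed space, and $\vartheta_0$ is the true value. Let $\dot\ell_\vartheta$ be the score for $\theta$, and let $B_\vartheta$ be the score operator for $\eta$, acting on directions $h\in\mathcal H$. Write $\psi_\vartheta$ for the family consisting of the components of $\dot\ell_\vartheta$ and all $B_\vartheta h$. A subscript $0$ means $\vartheta=\vartheta_0$. Set
$$\Psi_N^\pi(\vartheta)=\big(\mathbb P_N^\pi\dot\ell_\vartheta,\ (\mathbb P_N^\pi B_\vartheta h-P_\vartheta B_\vartheta h)_{h\in\mathcal H}\big).$$
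Define $\Psi$ in the same way with $P$ in place of $\mathbb P_N^\pi$, so that $\Psi(\vartheta_0)=0$. Both maps are measured in the supremum norm.

- **A1.** For $\vartheta$ near $\vartheta_0$, all members of $\psi_\vartheta$ lie in one $q$-Donsker class. Also $\sup_h|PB_0h|<\infty$.
- **A2.** As $\vartheta\to\vartheta_0$, the members of $\psi_\vartheta-\psi_0$ tend to zero uniformly in $\|\cdot\|_\star$.
- **A3.** $\Psi$ has a Fréchet derivative $\dot\Psi=(\dot\Psi_1,\dot\Psi_2)$ at $\vartheta_0$ that is continuously invertible on its range.
- **A4.** $\hat\vartheta$ is consistent and $\Psi_N^\pi(\hat\vartheta)=o_P(n^{-1/2})$.
- **A5.** There are a nonsingular matrix $\tilde I_0$ and a vector $h^*$ with entries in the span of $\mathcal H$ such that
$$\dot\Psi_1(\vartheta-\vartheta_0)-\dot\Psi_2(\vartheta-\vartheta_0)h^*=-\tilde I_0(\theta-\theta_0),$$
and $\tilde\ell_0=\tilde I_0^{-1}(\dot\ell_0-B_0h^*)$ has mean zero.

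For $q\equiv1$ these are the conditions used in [BW], where consistency is also assumed. We have written A5 in the form in which it is applied, with $h^*=(B_0^*B_0)^{-1}B_0^*\dot\ell_0$; see [vdV, §25.12].

**Theorem 3 (main theorem).** Under (D) and A1–A5,
$$\sqrt n\,\dot\Psi(\hat\vartheta-\vartheta_0)=-\mathbb G_N^\pi\psi_0+o_P(1)$$
and
$$\sqrt n(\hat\theta-\theta_0)=\frac{\sqrt n}{N}\sum_{i=1}^N\frac{\xi_i}{\pi_i}\tilde\ell_0(X_i)+o_P(1).$$

In particular, under the model assumptions of [BW], the expansion holds for every negatively correlated design with $\min_i\pi_i\ge n/N$ and $n\to\infty$.

### 2.3 Gaussian limits

Put $w_i=n/(N\pi_i)$, so that $w_i\le1/q(W_i)$. With $\mathbb G_N=\sqrt N(\mathbb P_N-P)$ we have
$$\mathbb G_N^\pi=\sqrt{n/N}\,\mathbb G_N+D_N,\qquad D_Nf=\frac1{\sqrt n}\sum_iw_if(W_i)(\xi_i-\pi_i).$$
Let $\Gamma_N(f,g)$ be the covariance of $D_Nf$ and $D_Ng$ given the data.

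Suppose the design depends on the data only through phase-one variables $U_i=U(W_i)$, and $q$ is a function of $U$. Call the design **balanced** if:

- **(B1)** $N^{-1}\sum_iq(U_i)|w_i-w(U_i)|\to0$ in probability, for some function $0\le w\le1/q$;
- **(B2)** $D_N\mu\to0$ in probability for all $\mu$ in a $\|\cdot\|_\star$-dense subset of the functions of $U$ with finite norm.

**Theorem 4.** Assume (D) and $n/N\to\lambda\in[0,1]$. Let $\mathcal F$ be $q$-Donsker with $\sup_{\mathcal F}|Pf|<\infty$. In either case below, $\mathbb G_N^\pi$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight centred Gaussian process $\mathbb Z$. Its variance on the span of $\mathcal F$ is as stated.

(a) The design is balanced. Then
$$\operatorname{Var}\mathbb Zf=\lambda\operatorname{Var}E(f\mid U)+E[w(U)\operatorname{Var}(f\mid U)].\tag{4}$$

(b) The design is strongly Rayleigh, and $\Gamma_N(f,g)$ converges in probability to a constant $\Gamma(f,g)$ for all $f,g\in\mathcal F$. Then $\operatorname{Var}\mathbb Zf=\lambda\operatorname{Var}f+\Gamma(f,f)$.

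If A1–A5 hold and $\mathcal F$ contains $\psi_0$, it follows that $\sqrt n(\hat\vartheta-\vartheta_0)\rightsquigarrow-\dot\Psi^{-1}\mathbb Z\psi_0$ and $\sqrt n(\hat\theta-\theta_0)\rightsquigarrow\mathbb Z\tilde\ell_0$.

The *local pivotal method* [GLS] starts from $x=\pi$ and calls unit $i$ undecided if $0<x_i<1$. At each step it picks an undecided unit $i$, by any rule based on the $U$'s and the past, and a nearest other undecided unit $j$. It replaces $(x_i,x_j)$ by $(x_i+\Delta,x_j-\Delta)$. Here $\Delta$ has conditional mean zero and takes the two extreme values that keep $x$ in $[0,1]^N$. A last undecided unit is rounded by a Bernoulli draw. The final value of $x$ is $\xi$.

**Proposition 5.** Let $U$ take values in a separable metric space, and let $n\to\infty$. The following designs satisfy (D) and are balanced.

(i) Stratified simple random sampling of $n_j$ out of $N_j$ units, with $q\equiv1$. The strata $S_j$ may be any partition computed from $U_1,\dots,U_N$, provided that $n_j/N_j\ge n/N$, (B1) holds, and
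$$\frac1N\sum_j\frac1{N_j}\sum_{i,k\in S_j}\min\{\operatorname{dist}(U_i,U_k),1\}\to0\quad\text{in probability}.$$

(ii) Local pivotal sampling with $\pi_i=(n/N)q(U_i)$, for any measurable $0<q\le1$. Here $w=1/q$.

Taking $U$ to be a stratum label in (i) recovers the variance formula of [BW].

No design based on $U$ with the same inclusion probabilities gives $\mathbb G_N^\pi f$ a smaller limiting variance than (4). This is the Godambe–Joshi bound [GJ], and it is visible in (8) below. For $n=N$, (4) is also the variance reached under Bernoulli sampling by optimally augmenting the estimating function [RRZ]. Under (ii), ordinary weighted likelihood attains this variance for $\theta$ and $\eta$ simultaneously. No smoothness of $E(f\mid U)$ and no restriction on the dimension of $U$ is needed.

### 2.4 Limits of the conjecture

Call a design **$k$-fair** if, given the data, any $k$ of the $\xi_i$ are independent fair coins.

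**Theorem 6.** Let $2\le k_N\le N$ and $q\equiv1$.

(a) If $\liminf k_N/N>0$, then A1–A5 imply (1) for every sequence of $k_N$-fair designs.

(b) If $k_N/N\to0$, there are a semiparametric model and $k_N$-fair designs, depending only on a phase-one covariate, for which A1–A5 hold but (1) fails. With probability tending to one the weighted likelihood equations have a unique solution, and $\sqrt N(\hat\theta-\theta_0)\to-\infty$ in probability.

Thus no condition on inclusion probabilities of bounded order that admits Bernoulli sampling can imply (1) under A1–A5.

## 3. Proof of Theorem 1

### 3.1 Three published results

For a finite pseudometric space, let
$$\gamma_\alpha(T,d)=\inf\max_{t\in T}\sum_{k\ge0}2^{k/\alpha}\operatorname{diam}A_k(t).$$
The infimum is over successively refining partitions $\mathcal A_k$ with $|\mathcal A_0|=1$ and $|\mathcal A_k|\le2^{2^k}$, and $A_k(t)$ is the cell containing $t$.

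**(T1) Decomposition.** Let $T\subset\mathbb R^N$ be finite with $0\in T$, and put $S=E\max_T|\langle t,\varepsilon\delta\rangle|$. One can write $t=u(t)+v(t)$ for $t\in T$ so that
$$\gamma_2(T,d_2)+\gamma_1(T,d_\infty)\le LS,\qquad E\max_T\sum_i\delta_i|v_i(t)|\le LS,$$
where $d_2(s,t)^2=\sum_i\pi_i(u_i(s)-u_i(t))^2$ and $d_\infty(s,t)=\|u(s)-u(t)\|_\infty$.

This is Talagrand's decomposition theorem for series $\sum_i\varepsilon_iZ_i(t)$ of independent random functions [Ta, §§11.1 and 11.10], applied to $Z_i(t)=\delta_it_i$. The numbers $u_i(t)$ and $v_i(t)$ are the values of the two pieces of $Z_i(t)$ on $\{\delta_i=1\}$. The theorem builds on [BL, BM].

**(T2) Chaining** [Ta, Theorem 4.5.13]. Suppose a centred process satisfies
$$\Pr(|Y_s-Y_t|> x)\le2\exp\Big(-\min\Big\{\frac{x^2}{d(s,t)^2},\frac{x}{d'(s,t)}\Big\}\Big)$$
for all $s,t$ and $x>0$. Then $E\max_{s,t}|Y_s-Y_t|\le L(\gamma_2(T,d)+\gamma_1(T,d'))$.

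**(T3) Positive selector processes** (Park and Pham [PP, Theorem 1.2]). Let $\Omega$ be finite and $0<p<1$. Let $\Omega_p$ contain each point independently with probability $p$. For a finite $\Lambda\subset[0,\infty)^\Omega$, put $F(Y)=\max_{a\in\Lambda}\sum_{y\in Y}a_y$, and assume $F\not\equiv0$. Then there is a family $\mathcal I$ of subsets with $\sum_{I\in\mathcal I}p^{|I|}\le1/2$ such that every $Y$ with $F(Y)\ge L\,EF(\Omega_p)$ contains a member of $\mathcal I$.

Popov [Po] also decomposes the index set, using [BL], and bounds the part without cancellation by its $\ell_1$ norm. That step is not uniform in $\pi$. We control this part by the following lemma instead.

### 3.2 Positive sums

**Lemma 7.** Assume (R2). Let $A\subset[0,\infty)^N$ be finite and put $H(x)=\max_{a\in A}\langle a,x\rangle$. Then $EH(\xi)\le LK\,EH(\delta)$.

*Proof.* We may assume that $A$ contains a nonzero vector. Put $p=\frac12\min_i\pi_i$ and $m_i=\lceil K\pi_i/p\rceil$, so that $K\pi_i\le m_ip\le2K\pi_i$.

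Let $\Omega$ contain $m_i$ copies of each unit $i$. For $Y\subset\Omega$, let $\bar Y\in\{0,1\}^N$ indicate the units with at least one copy in $Y$. Form $\Lambda$ by taking each $a\in A$ and placing the weight $a_i$ on a single copy of $i$, in all possible ways. Then $F(Y)=H(\bar Y)$.

The coordinates of $\overline{\Omega_p}$ are independent, with means at most $2K\pi_i$. Retaining each independently with probability $1/(2K)$ gives a vector stochastically smaller than $\delta$. Since $H$ is convex, homogeneous and increasing, Jensen's inequality gives
$$EF(\Omega_p)\le2K\,EH(\delta).$$

Now form a random set $Y$ by choosing independently one uniform copy of each unit with $\xi_i=1$. Then $F(Y)=H(\xi)$. Moreover $\Pr(I\subset Y)\le p^{|I|}$ for every $I\subset\Omega$. Indeed, this probability is zero if $I$ contains two copies of one unit. Otherwise, by (R2), it is at most the product of $K\pi_i/m_i\le p$ over the units represented in $I$. By (T3) and a union bound,
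$$\Pr\{H(\xi)\ge2LK\,EH(\delta)\}\le1/2.$$

The concatenation of $M$ independent copies $\xi^1,\dots,\xi^M$ satisfies (R2) with the same $K$. Applying the last bound to it and to $A^M$ gives
$$\Pr\Big\{\frac1M\sum_{l=1}^MH(\xi^l)\ge2LK\,EH(\delta)\Big\}\le\frac12.$$
Let $M\to\infty$ and use the law of large numbers. ∎

### 3.3 Proof of (a)

Write $V=\xi-\pi$.

*Step 1: linear suprema.* Take a finite $T\ni0$ and decompose it by (T1). For a vector $a\ne0$, put $s^2=\sum_i\pi_ia_i^2$. Apply (R1) and Chernoff's bound with parameter $\min\{x/(2Ks^2),\,1/(K\|a\|_\infty)\}$ to get
$$\Pr(|\langle a,V\rangle|> x)\le2\exp\Big(-\min\Big\{\frac{x^2}{4Ks^2},\frac{x}{2K\|a\|_\infty}\Big\}\Big).$$
By (T2) and (T1),
$$E\max_T|\langle u(t)-u(0),V\rangle|\le LKS.$$
By Lemma 7, Jensen's inequality and (T1),
$$E\max_T|\langle v(t),V\rangle|\le E\max_T\sum_i\xi_i|v_i(t)|+\max_T\sum_i\pi_i|v_i(t)|\le LKS.$$
Since $t=(u(t)-u(0))+(v(t)-v(0))$, we obtain $E\max_T|\langle t,V\rangle|\le LKS$.

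Symmetry and $0\in T$ give $S\le2E\max_T\langle t,\varepsilon\delta\rangle$. Thus, with $c=LK$,
$$E\max_T\langle t,V\rangle\le E\max_T\langle t,c\,\varepsilon\delta\rangle.\tag{5}$$
Neither side changes when $T$ is translated, so (5) holds for every finite $T$.

*Step 2: convex functions.* We use a tensorization idea due to J. Liu, applied to sub-Gaussian vectors by van Handel [vH].

Both $V$ and $c\,\varepsilon\delta$ take finitely many values. We may therefore assume $\varphi(x)=\max_{j\le J}(\langle t_j,x\rangle+b_j)$. Let $j(x)$ be a maximizing index, put $\bar b=Eb_{j(V)}$, and fix $r>0$.

The concatenation of $M$ independent copies of $\xi$ is $K$-regular. Apply (5) to it, with the nonempty set
$$T_M=\Big\{\frac1M(t_{j_1},\dots,t_{j_M}):\ \frac1M\sum_lb_{j_l}\ge\bar b-r\Big\}.$$
The choice $j_l=j(V^l)$ is admissible with probability tending to one, and all the inner products are bounded uniformly in $M$. Hence the left side of (5) is at least $E\varphi(V)-\bar b-o(1)$.

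Since $\langle t_j,x\rangle\le\varphi(x)-b_j$, the right side is at most $E\varphi(c\,\varepsilon\delta)-\bar b+r$. Let $M\to\infty$ and then $r\downarrow0$. ∎

### 3.4 Proof of (b)

Condition (R2) is immediate. If all $t_i\ge0$, expanding $\prod_i(1+(e^{t_i}-1)\xi_i)$ shows that $Ee^{\langle t,\xi\rangle}\le Ee^{\langle t,\delta\rangle}$. Expanding in $1-\xi_i$ gives the same bound if all $t_i\le0$. In both cases, for $\|t\|_\infty\le1$,
$$\log Ee^{\langle t,V\rangle}\le\sum_i\pi_i(e^{t_i}-1-t_i)\le\sum_i\pi_it_i^2.$$
Splitting a general $t$ into its positive and negative parts and using Cauchy–Schwarz gives (R1) with $K=2$.

Let $A=\{i:\pi_i\le1/2\}$ and $B=\{i:1/2<\pi_i<1\}$, so that $V=V_A+V_B$. Apply (a) to $\xi$ on $A$ and to $1-\xi$ on $B$. Both are negatively correlated, so the resulting constant $c$ is universal.

Let $\delta'$ be an independent copy of $\delta$. Then $\delta_i-\delta_i'$ is distributed as a random sign times a Bernoulli variable of mean $2\pi_i(1-\pi_i)\ge\min(\pi_i,1-\pi_i)$. By Jensen's inequality, enlarging the set of coordinates that carry a random sign increases convex expectations. Hence both $E\varphi(2V_A)$ and $E\varphi(2V_B)$ are at most
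$$E\varphi(2c(\delta-\delta'))\le E\varphi(4c(\delta-\pi)).$$
The last step uses convexity and evenness. Finally, $\varphi(V)\le\frac12\varphi(2V_A)+\frac12\varphi(2V_B)$. ∎

### 3.5 The role of the two conditions

Condition (R1) is necessary. Taking $\varphi(x)=e^{\langle t,x\rangle}$ shows that a $c$-dominated design satisfies it with $K=c^2$. When $\pi_i\ge\sigma$, (R2) holds automatically with $K=1/\sigma$, so regularity then characterizes domination.

For small $\pi_i$, (R2) cannot be dropped. Take $\lceil e^{2m}/\rho\rceil$ independent blocks of $m$ units. In each block select each singleton with probability $\rho$, the whole block with probability $\rho e^{-2m}$, and otherwise nothing. For $\|t\|_\infty\le1$, the centred log-Laplace transform of a block is at most $\rho(1+me^{-m})\|t\|_2^2$. So (R1) holds with $K=2$. Let $\varphi$ be the largest absolute block sum. As $\rho\to0$,
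$$\liminf E\varphi(\xi-\pi)\ge(1-e^{-1})m,\qquad\limsup E\varphi(\varepsilon\delta)\le1.$$

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Write $\|\cdot\|$ for the supremum of the absolute value over $\mathcal F$. Put $\rho=n/N$ and
$$R_m=E\Big\|\sum_{i\le m}\varepsilon_if^q(W_i,\beta_i)\Big\|.$$
The sequence $R_m$ is nondecreasing and subadditive, so $R_m\le(1+m/n)R_n$.

Apply domination conditionally on the data, first for finite classes and then by monotone convergence. This gives
$$E\|\mathbb P_N^\pi-\mathbb P_N\|\le\frac cN\,E\Big\|\sum_i\varepsilon_i\frac{\delta_i}{\pi_i}f(W_i)\Big\|.$$
Obtain $\delta_i^*$ by retaining $\delta_i$ independently with probability $\rho q(W_i)/\pi_i\le1$. Given $\delta$ and the data, $\delta_i^*/(\rho q(W_i))$ has mean $\delta_i/\pi_i$. By Jensen's inequality, substituting it for $\delta_i/\pi_i$ increases the right side.

The pairs $(W_i,\delta_i^*)$ are i.i.d., with the law of $(W_i,b_i\beta_i)$ for independent $b_i\sim\text{Bernoulli}(\rho)$. Condition on the $b_i$, whose sum $B$ has mean $n$. Then
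$$E\|\mathbb P_N^\pi-\mathbb P_N\|\le\frac cn\,ER_B\le\frac{2c}nR_n.$$
Symmetrization and Jensen's inequality give $E\|\mathbb P_N-P\|\le2R_N/N\le4R_n/n$. This proves (2).

Next apply (2) to $\mathcal F_r=\{f-g:f,g\in\mathcal F,\ \|f-g\|_\star<r\}$. Its members have means at most $r$ in absolute value. By desymmetrization [VW, Lemma 2.3.6], the expectation on the right of (2) is at most
$$2E\sup_{f\in\mathcal F_r}\Big|\frac1{\sqrt n}\sum_{i\le n}\big(f^q(W_i,\beta_i)-Pf\big)\Big|+r.$$
Donsker classes are asymptotically equicontinuous in mean [VW, Corollary 2.3.12], and $\|f\|_\star$ is the $L_2$ norm of $f^q$. This proves (3).

If the means are bounded, $\mathcal F$ is totally bounded for $\|\cdot\|_\star$. Each $\mathbb G_N^\pi f$ is bounded in probability by (2). Tightness follows from [VW, Theorem 1.5.7]. ∎

**Proof of Theorem 3.** We have $\sqrt n(\Psi_N^\pi-\Psi)(\vartheta)=\mathbb G_N^\pi\psi_\vartheta$. By A1, A2, consistency and (3),
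$$\mathbb G_N^\pi(\psi_{\hat\vartheta}-\psi_0)=o_P(1)$$
in the supremum norm. By A4 and the tightness in Theorem 2,
$$\sqrt n\,\Psi(\hat\vartheta)=-\mathbb G_N^\pi\psi_0+o_P(1)=O_P(1).\tag{6}$$
By A3, $\|\Psi(\hat\vartheta)\|\ge(\kappa-o_P(1))\|\hat\vartheta-\vartheta_0\|$ for some $\kappa>0$. Hence $\|\hat\vartheta-\vartheta_0\|=O_P(n^{-1/2})$, and linearizing (6) gives the first assertion.

Evaluate the second component of that assertion at $h^*$ and subtract it from the first. By A5,
$$\sqrt n\,\tilde I_0(\hat\theta-\theta_0)=\mathbb G_N^\pi(\dot\ell_0-B_0h^*)+o_P(1).$$
Since $P\tilde\ell_0=0$, this is the second assertion. ∎

## 5. Proofs of Theorem 4 and Proposition 5

By Theorem 2 and the Cramér–Wold device, it suffices to find the limit of $\mathbb G_N^\pi f$ for a single $f$ in the span of $\mathcal F$. The statements about estimators then follow from Theorem 3.

Domination gives $\operatorname{Var}\langle a,\xi\rangle\le c^2\sum_i\pi_ia_i^2$ conditionally on the data. In particular,
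$$\Gamma_N(f,f)\le c^2\,\mathbb P_N(f^2/q),\qquad E(D_Nf)^2\le c^2\|f\|_\star^2.\tag{7}$$

**Proof of Theorem 4(a).** Put $\mu=E(f\mid U)$, $e=f-\mu$ and $s^2=\operatorname{Var}(f\mid U)$. A subscript $i$ denotes evaluation at unit $i$. Then
$$\mathbb G_N^\pi f=\sqrt{n/N}\,\mathbb G_N\mu+D_N\mu+\frac1{\sqrt n}\sum_i\xi_iw_ie_i.\tag{8}$$
The three terms are uncorrelated. Only the variance of the middle term depends on the design beyond $\pi$, which gives the lower bound mentioned in Section 2.3. By (B2) and (7), the middle term is $o_P(1)$.

Given $\xi$ and $U_1,\dots,U_N$, the last term is a sum of independent centred variables. Its conditional variance is $Q_N=n^{-1}\sum_i\xi_iw_i^2s_i^2$. We claim that $Q_N\to E[ws^2]$ in probability.

First suppose $s^2\le Mq^2$. Given the $U_i$, the mean of $Q_N$ is $N^{-1}\sum_iw_is_i^2$, which tends to $E[ws^2]$ by (B1). Its variance is at most
$$c^2n^{-2}\sum_i\pi_iw_i^4s_i^4\le c^2M^2/n.$$
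In general, the set $\{s^2>Mq^2\}$ contributes at most $E[(s^2/q)1\{s^2>Mq^2\}]$ to each of $EQ_N$ and $E[ws^2]$. This tends to zero as $M\to\infty$, which proves the claim.

For $r>0$, the conditional Lindeberg sum has expectation
$$E\,\frac1N\sum_iw_ie_i^2\,1\{w_i|e_i|>r\sqrt n\}\le E\big[(e^2/q)\,1\{|e|/q>r\sqrt n\}\big]\to0.$$
So the conditional characteristic function of the last term in (8) converges in probability to that of $N(0,E[ws^2])$. The first term is a function of the $U_i$ and converges to $N(0,\lambda\operatorname{Var}\mu)$. This proves (4). ∎

**Proof of Theorem 4(b).** Deducing normality from zero-free regions is a known method; see [GLP, MS] for strongly Rayleigh measures. We give a direct argument for weighted sums.

Fix the data and $b\in(0,1]^N$, and let $g(z)=Ee^{z\langle b,\xi\rangle}$. If $0<\operatorname{Im}z<3$, all $e^{zb_i}$ lie in the upper half-plane, so $g(z)\ne0$. By conjugation and positivity on the real line, $g$ has no zeros in $|z|<3$.

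On $|z|\le1$, domination gives
$$\operatorname{Re}\log g(z)\le\log g(1)\le\sum_i\pi_i\big(b_i+\cosh(cb_i)-1\big)\le\cosh(c)\sum_i\pi_ib_i.$$
Since $\log g(0)=0$, the Borel–Carathéodory coefficient inequality bounds the cumulants:
$$|\kappa_k(\langle b,\xi\rangle)|\le2\,k!\cosh(c)\sum_i\pi_ib_i.$$
By continuity this holds for all $b\in[0,1]^N$.

For $a\in[-1,1]^N$, the map $y\mapsto\kappa_k(\langle a^++ya^-,\xi\rangle)$ is a polynomial of degree at most $k$, and we have just bounded it on $[0,1]$. Lagrange interpolation, evaluated at $y=-1$, gives
$$|\kappa_k(\langle a,\xi\rangle)|\le C_{k,c}\sum_i\pi_i|a_i|.$$

Suppose $|f|\le Mq$ and take $a_i=w_if(W_i)/M$. Then $|a_i|\le1$ and $\sum_i\pi_i|a_i|\le n$. So the conditional variance of $D_Nf$ is bounded, and its conditional cumulants of order $k\ge3$ are $O(n^{1-k/2})$, uniformly in the data. Apply the method of moments along subsequences on which the variance converges. It gives, uniformly in the data,
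$$E\big(e^{\mathrm iD_Nf}\mid W_1,\dots,W_N\big)-e^{-\Gamma_N(f,f)/2}\to0.\tag{9}$$

For general $f$, put $f_M=f1\{|f|\le Mq\}$. Replacing $f$ by $f_M$ changes each term of (9) by at most $\Gamma_N(f-f_M,f-f_M)^{1/2}$. By (7), this has mean at most $c\|f-f_M\|_\star$, which tends to zero as $M\to\infty$. Hence (9) holds in $L_1$ whenever $\|f\|_\star<\infty$.

Multiply (9) by $\exp(\mathrm i\sqrt{n/N}\,\mathbb G_Nf)$ and take expectations. The ordinary central limit theorem and $\Gamma_N\to\Gamma$ finish the proof. ∎

**Proof of Proposition 5.** (i) The design is negatively correlated, so (D) holds by Theorem 1. For bounded Lipschitz $\mu$, the variance formula for stratified sampling and $w_i\le1$ give
$$\Gamma_N(\mu,\mu)\le\frac1N\sum_{j:N_j\ge2}\frac1{2(N_j-1)}\sum_{i,k\in S_j}(\mu(U_i)-\mu(U_k))^2.$$
This tends to zero in probability by hypothesis. Bounded Lipschitz functions are dense in $L_2$, so (B2) holds.

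(ii) In a pivotal step, $\prod_{l\in I}x_l$ and $\prod_{l\in I}(1-x_l)$ are concave functions of $\Delta$. The final rounding preserves their means. Both are therefore supermartingales, and the design is negatively correlated. This argument is standard in dependent rounding [CVZ]. Thus (D) holds, and (B1) is trivial.

The functions $qg$, with $g$ bounded and Lipschitz, are dense for $\|\cdot\|_\star$. Scale $g$ so that $|g|\le1$ and its Lipschitz constant is at most one. Then
$$\sqrt n\,D_N(qg)=\sum_ig(U_i)(\xi_i-\pi_i)$$
is the final value of a martingale. Its increments are $\Delta\,(g(U_i)-g(U_j))$, followed by a rounding increment of variance at most one.

Charge each step to its first unit $i$. Since $x_i$ is a $[0,1]$-valued martingale started at $\pi_i$, the expected sum of $\Delta^2$ over the steps charged to $i$ is at most $\pi_i\le n/N$.

Fix $r>0$. Choose disjoint Borel sets $C_1,\dots,C_J$ of diameter at most $r$ whose union contains $U$ with probability at least $1-r$. We bound the contributions of three kinds of steps to the second moment.

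- Steps with $\operatorname{dist}(U_i,U_j)\le r$ contribute at most $r^2n$.
- Steps with $U_i\notin\bigcup_lC_l$ contribute at most $4rn$.
- In any other step, $i$ is the only undecided unit in its set $C_l$. Consider the stopping time at which $C_l$ first has at most one undecided unit. All these steps for $C_l$ are later increments of that unit's $[0,1]$-valued martingale. They contribute at most $4\cdot\frac14=1$ for each $l$.

Therefore $E(D_N(qg))^2\le r^2+4r+(J+1)/n$. Let $N\to\infty$ and then $r\downarrow0$ to obtain (B2). ∎

## 6. Proof of Theorem 6

(a) Suppose $k_N\ge aN$ with $0<a\le1$. Let $\|t\|_2=1$ and $Y=\langle t,\xi-\pi\rangle$. If $2j\le k_N$, then $EY^{2j}$ is the same as under independence, so it is at most $(j/2)^j$. If $2j>k_N$, then $Y^2\le N/4\le j/(2a)$.

Thus $EY^{2j}\le(j/(2a))^j$ for all $j$, and the centred variable $Y$ is sub-Gaussian with a constant depending only on $a$. This gives (R1). Condition (R2) holds for every $K\ge2$. Apply Theorems 1 and 3 with $n=\lfloor N/2\rfloor$.

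(b) *A small family of sign patterns.* Write $k=k_N$ and $M=\lceil N^2/k\rceil$. By Carathéodory's theorem, there is a law $\nu_N$ on $\{\pm1\}^M$ that has the same moments of order at most $k$ as the uniform law, and whose support has size at most
$$\sum_{j\le k}\binom Mj\le(eM/k)^k=e^{o(N)}.$$
Under $\nu_N$, any $k$ coordinates are independent random signs.

Divide $[0,1)$ into $M$ equal cells. For $s$ in the support of $\nu_N$, let $g_s$ equal $s_j$ on the left half of cell $j$ and $-s_j$ on its right half. Then $\int g_s=0$.

Let $\mathcal G_m$ be the set of all these functions for $N\le3m$. Put
$$e_m=\log(3m^2|\mathcal G_m|)=o(m),\qquad\tau_m=(me_m)^{-1/4}.$$
Then $\tau_m\to0$, $\tau_m^2e_m\to0$ and $\sqrt m\,\tau_m\to\infty$.

The class $\mathcal A=\{0\}\cup\bigcup_m\tau_m\mathcal G_m$ is Donsker for the uniform law. Indeed, fix $r>0$. For large $m_0$, Hoeffding's inequality gives, uniformly in $N$,
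$$\Pr\Big(\sup_{m\ge m_0}\max_{g\in\mathcal G_m}\tau_m|\mathbb G_Ng|>r\Big)\le\sum_{m\ge m_0}2|\mathcal G_m|e^{-r^2/(2\tau_m^2)}\le\sum_{m\ge m_0}m^{-2}.$$
The remaining part of $\mathcal A$ is finite.

*The model.* Let $X=(Z,Y)$. The law $\eta$ of $Z$ is any probability on $[0,1)$, with the Kolmogorov distance, and
$$Y\mid Z\sim N(\theta+a_\eta(Z),1).$$
If $\eta$ has infinite support, set $a_\eta=0$. If its support has $m$ points, set $a_\eta=\tau_mg$, where $g\in\mathcal G_m$ maximizes the sum of $g$ over that support. Ties are broken in a fixed order. The true values are $\theta_0=0$ and the uniform law $\eta_0$.

Take $\mathcal H=\{1_{[0,z]}:0\le z<1\}$. For small $t$, the usual submodels $d\eta_t=(1+t(h-\eta h))\,d\eta$ preserve the support, and hence $a_\eta$. The scores are therefore
$$\dot\ell_\vartheta=y-\theta-a_\eta(z),\qquad B_\vartheta h=h(z)-\eta h.$$

We check the model conditions.

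- A1 holds because $\mathcal A$ and $\mathcal H$ are Donsker.
- A law with $m$ support points has distance at least $1/(2m)$ from $\eta_0$. So $\|a_\eta\|_\infty\to0$ as $\eta\to\eta_0$, which gives A2.
- Since $\eta_0a_\eta=0$, we have $\Psi(\vartheta)=(-\theta,(\eta_0h-\eta h)_h)$. This gives A3. It also gives A5, with $h^*=0$ and $\tilde\ell_0=y$.

*The design.* Observe $Z_1,\dots,Z_N$ at phase one and draw $s\sim\nu_N$. If unit $i$ has the smallest index in its cell, set $\xi_i=(1+g_s(Z_i))/2$. Decide all other units by independent fair coins. This design is $k$-fair for every data set. The expected number of units decided by the extra coins is at most $N^2/M\le k=o(N)$.

*The estimator.* Pairwise independence shows that the sample size is $m=N/2+o_P(N)$. When $m\ge1$, the weighted likelihood equations have exactly one solution. Its component $\hat\eta$ is the empirical law of the sampled $Z_i$, and
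$$\hat\theta=\bar Y-\hat\eta a_{\hat\eta},$$
where $\bar Y$ is the mean of the sampled $Y_i$.

Pairwise independence gives $\hat\eta[0,z]\to z$ in probability for each $z$, and monotonicity makes the convergence uniform. Under the true law the $Y_i$ are independent of the $Z_i$ and of $\xi$, so $\bar Y=O_P(N^{-1/2})$. Since $\tau_m\to0$, the estimator is consistent and A4 holds.

With probability tending to one, $N\le3m$, so that $g_s\in\mathcal G_m$. Also $g_s(Z_i)=1$ for all but $o_P(N)$ of the sampled units. By the maximizing choice of $a_{\hat\eta}$,
$$\hat\eta a_{\hat\eta}\ge\tau_m\,\hat\eta g_s=\tau_m(1-o_P(1)).$$
Since $\sqrt N\tau_m\ge\sqrt m\,\tau_m\to\infty$, we conclude that $\sqrt N\hat\theta\to-\infty$ in probability. The leading term on the right of (1) is $2N^{-1/2}\sum_i\xi_iY_i$, which converges to $N(0,2)$. So (1) fails. ∎
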